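\documentclass[11pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ids}{Identities}[section]
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\jp}[1]{\llbracket #1\rrbracket}

\title{Junction conditions for the compatibility and incompatibility of piecewise smooth strain fields on networks of interfaces}
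\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Necessary and sufficient compatibility conditions are obtained for a piecewise smooth strain of finite energy on a network of perfectly or imperfectly bonded interfaces, in a body of any topology. The interfaces may meet, end, or accumulate on an arbitrary closed set of $\sigma$-finite length. For perfect bonding, a junction condition is needed only where this set runs along straight lines. In particular, the known bulk and interfacial conditions remain locally sufficient whenever the set meets every line in zero length. Counterexamples show that the integrability assumption is optimal among Lebesgue exponents, and the size assumption among Hausdorff measures. A corresponding compatibility theorem is proved for finite strain. The incompatibility relations for defects and metric anomalies are extended to networks and completed by a scalar relation on junction lines.
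\end{abstract}

\section{Introduction}

The strain in a polycrystal, a twinned crystal, or a cracked solid jumps across surfaces which meet along junction lines and end at fronts. Near these lines it is usually unbounded, although its energy is finite. Pandey and Gupta \cite{PG}, extending \cite{Mar,WL,CM}, derived compatibility conditions and incompatibility relations for a linearized strain with a smooth interface that has neither junctions nor a boundary inside the body. Their compatibility results assume a simply connected body. The purpose of this paper is to determine what must be added to their conditions for a general network. The singular set $\Sigma$ of the network is only required to be closed and of $\sigma$-finite length. It need not be rectifiable, and the strain need only be square integrable near it.

For the compatibility problem the answer is Theorem \ref{main}, which reduces to Propositions 3.1 and 3.2 of \cite{PG} when $\Sigma$ is empty and the body is simply connected. The prescribed displacement jumps must close up around $\Sigma$, and an angle condition must hold on the intersections of $\Sigma$ with straight lines. No angle condition is needed elsewhere. The reason is that the multivalued displacement has only countably many periods, and each period can place a disclination of finite energy on only one line. Theorem \ref{sharp} shows that the result fails for strains in $L^q$ with $q<2$. It also fails, even for bounded strains, if length is replaced by the Hausdorff measure of any gauge $f(r)=o(r)$. Theorem \ref{finite} treats finite strain, a direction proposed in the conclusion of \cite{PG}.

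For the incompatibility problem, Theorem \ref{defects} shows that the relations of \cite{PG}, together with the conservation laws, remain complete for sources of finite energy when $\Sigma$ has no straight part. On a regular straight junction, exactly one scalar relation has to be added.

Junction terms are known in more regular settings. Christiansen \cite{Chr} computed the edge terms of the incompatibility of a piecewise constant strain on a triangulation, and Christiansen, Hu and Lin \cite{CHL} found the cohomology of the resulting complex. Curvature of piecewise smooth metrics on meshes, including Regge's angle defect, is studied in \cite{GNSW,GM}. Planar point singularities and families of parallel defect lines are treated in \cite{PG2,PG3,VD}, and multiply connected bodies with smooth strain in \cite{Yav}. Bollmann \cite{Bol} interpreted triple lines as disclinations. It is classical that a smooth disclination line without dislocation content is straight, and stationary one dimensional varifolds with density bounded below consist of segments \cite{AA}. The link between self-stresses of frameworks and rotations about hinges is also classical \cite{CW}. What appears to be new here is the sufficiency of the conditions with no regularity of the junctions or of the fields near them, the reduction to straight lines in that generality, and the optimality of the hypotheses.

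Section \ref{prel} sets up networks, periods and plane sections. Section \ref{comp} treats compatibility and Section \ref{incomp} incompatibility. Section \ref{conc} concludes. The appendices contain the proofs of some identities and a construction used in the counterexample.

\section{Mathematical Preliminaries}\label{prel}

\subsection{Notation}

Let $\Omega\subset\R^3$ be open and connected. Inner products are written $\ip{\cdot,\cdot}$, and $\Ha^d$ is Hausdorff measure. On subsets of $\Sigma$, ``almost every'' refers to $\Ha^1$. As in \cite{PG}, $(\Curl T)_{ij}=\epsilon_{ilk}\partial_lT_{jk}$ and $(\Div T)_i=\partial_jT_{ij}$, in the sense of distributions. We put $\Inc=\Curl\Curl$. An infinitesimal rigid motion is a field $h(x)=a+w\times x$, and $w$ always denotes its rotation vector. If $h\ne0$, its zero set is empty or a line parallel to $w$.

\subsection{Networks of Interfaces}

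A \emph{network} consists of a relatively closed set $\Sigma\subset\Omega$ of $\sigma$-finite $\Ha^1$ measure and a smooth embedded surface $S$, without boundary, which is relatively closed in $\Omega\setminus\Sigma$. Either may be empty or disconnected. A unit normal $n$ is chosen locally on $S$. It points to the minus side, and $\jp f=f^+-f^-$. A field is \emph{piecewise smooth} if it is smooth off $S\cup\Sigma$ and, near each point of $S$, smooth up to $S$ from either side. We call $\Sigma$ \emph{nowhere straight} if $\Ha^1(\Sigma\cap\ell)=0$ for every straight line $\ell$.

We use two standard facts; see \cite{Fed}. For a unit vector $k$ let $P(k,s)=\{x:\ip{x,k}=s\}$.
\begin{enumerate}
\item[(G1)] For almost every $s$, the plane $P(k,s)$ meets $\Sigma$ in a countable set, by Eilenberg's inequality, and is transversal to $S$, by Sard's theorem. If $\Sigma$ has locally finite length, almost every such section is locally finite.
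\item[(G2)] Since $\Ha^2(\Sigma)=0$, the lines that pass through a given $x\notin\Sigma$ and meet $\Sigma$ fill a set of zero volume. Hence a path in an open set $V\subset\Omega$, with ends outside $\Sigma$, is homotopic in $V$ to a polygon avoiding $\Sigma$. In particular, $V\setminus\Sigma$ is connected if $V$ is.
\end{enumerate}
Using (G2), we fix based loops in $\Omega\setminus\Sigma$ which generate $\pi_1(\Omega)$, and call them the \emph{basic loops}. None is needed if $\Omega$ is simply connected.

\subsection{Potentials}

On a ball, a symmetric distribution $E$ satisfies $\Inc E=0$ if and only if $E=\sym\nabla u$ for a distribution $u$ \cite[Corollary 2.1]{PG}. Since $\Delta u=2\Div E-\nabla\tr E$, we have $u\in L^1_\loc$ if $E$ is a measure, and $u\in H^1_\loc$ if $E\in L^2_\loc$.

\begin{lemma}\label{pot}
Let $B$ be a bounded contractible Lipschitz domain, and let $R\in H^{-2}(B,\Sym)$ satisfy $\Div R=0$. Then $R=\Inc e$ for some $e\in L^2(B,\Sym)$ which is smooth outside the support of $R$.
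\end{lemma}
\begin{proof}
The existence of a solution in $L^2$ is the exactness of the Sobolev elasticity complex \cite{AH}. Subtracting its projection on the closure of $\sym\nabla H^1(B)$, we may assume $\Div e=0$. Then
\[
\Inc e=-\Delta e-\nabla^2\tr e+(\Delta\tr e)I,\qquad \tr\Inc e=\Delta\tr e .
\]
Outside the support of $R$, therefore, $\tr e$ is harmonic and $\Delta e=-\nabla^2\tr e$ is smooth.
\end{proof}

\subsection{Conditions Away from the Junctions}

A \emph{linearized strain} is a measure
\begin{equation}\label{E}
E=e\,dv-\sym(g\otimes n)\,da|_S .
\end{equation}
Here $e\in L^2_\loc(\Omega,\Sym)$ is piecewise smooth. The vector field $g$ is smooth on $S$, changes sign with $n$, and is integrable on $S\cap K$ for compact $K\subset\Omega$. The first interfacial condition in \cite[Proposition 3.2]{PG} says precisely that the surface strain has the form in \eqref{E}. Perfect bonding means $g=0$. A \emph{displacement} on an open set is a field $u\in L^1_\loc$ with $\sym\nabla u=E$ there. We call $E$ \emph{compatible} if it has a displacement on $\Omega$.

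The bulk and interfacial conditions of \cite{CM,PG} can be written as $\Inc e=0$ off $S\cup\Sigma$ and, for all vectors $a,b$ tangent to $S$,
\begin{equation}\label{loc}
\begin{gathered}
2\ip{\jp e a,b}=\ip{\partial_ag,b}+\ip{\partial_bg,a},\\
\jp{\ip{(\partial_ae)b,n}+\ip{(\partial_be)a,n}-\ip{(\partial_ne)a,b}-\ip{\partial_an,b}\ip{en,n}}=\ip{\nabla_S^2g(a,b),n}.
\end{gathered}
\end{equation}
The intrinsic Hessian $\nabla^2_S$ acts on Cartesian components. We call these the \emph{local conditions} on $E$.

A \emph{finite strain} is a piecewise smooth symmetric field $C$, positive definite together with its one sided limits on $S$, such that $\tr C\in L^1_\loc(\Omega)$. A \emph{deformation} is a map $y\in H^1_\loc$ with $\nabla y^T\nabla y=C$ and $\det\nabla y>0$ almost everywhere. Injectivity is not required. We call $C$ compatible if it has a deformation on $\Omega$. The local conditions on $C$ are that its Riemann tensor vanishes off $S\cup\Sigma$, and that $C^+$ and $C^-$ induce the same first and second fundamental forms on $S$, with normals pointing to the same side.

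The following lemma is known. We recall the argument.

\begin{lemma}\label{local}
The local conditions hold if and only if a displacement (respectively, deformation) exists near each point of $\Omega\setminus\Sigma$. Any such field is piecewise smooth, with $\jp u=g$ (respectively, $\jp y=0$). On a connected open subset of $\Omega\setminus\Sigma$ it is unique up to an infinitesimal (respectively, proper) rigid motion.
\end{lemma}
\begin{proof}
Off $S\cup\Sigma$ a deformation is smooth, because $\Div\operatorname{cof}\nabla y=0$ is the elliptic equation $\Div(\sqrt{\det C}\,\nabla y\,C^{-1})=0$. On either side of $S$, existence and uniqueness are thus the classical theorems of Saint-Venant and Riemann \cite{Cia}. The solutions $u^\pm$, $y^\pm$ are smooth up to $S$, since $\partial_{ij}u_k=\partial_ie_{jk}+\partial_je_{ik}-\partial_ke_{ij}$ and $\partial_{ij}y=\Gamma_{ij}^k\partial_ky$, with $\Gamma^k_{ij}$ the Christoffel symbols of $C$.

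Equations \eqref{loc} state that $u^+-u^--g$ changes neither fundamental form of $S$ to first order. This holds exactly when it is an infinitesimal rigid motion \cite{Cia}, which can be absorbed in $u^-$. Likewise, by Bonnet's uniqueness theorem, the fundamental forms induced by $C^\pm$ agree exactly when $y^+|_S$ and $y^-|_S$ differ by a proper rigid motion.
\end{proof}

Assume the local conditions for the rest of this section. A local displacement can then be continued along any path in $\Omega\setminus\Sigma$. Around a loop it returns as $u+h$, where the infinitesimal rigid motion $h$ is the \emph{period} of the loop. The period depends only on the free homotopy class. A local deformation returns as $T\circ y$, where the proper rigid motion $T$ is the \emph{holonomy}. Its conjugacy class depends only on the free homotopy class. Every loop is homotopic to a polygon with rational vertices. Hence \emph{there are only countably many periods, and a given local deformation has only countably many holonomies}.

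\subsection{Plane Sections and Useful Identities}\label{ui}

A plane $P=P(k,s)$ is \emph{admissible} if $P\cap\Sigma$ is countable, $P$ is transversal to $S$, and the measures $|e|^2da$ on $P$ and $|g|\,|k\times n|^{-1}dl$ on $P\cap S$ are finite on compact subsets of $\Omega$. For finite strain the last requirement is replaced by $\tr C\in L^1_\loc(P\cap\Omega)$. For each $k$ almost every plane is admissible, by (G1), Fubini's theorem and the coarea formula.

Put $Qv=k\times v$ and $J\phi=Q(\nabla^2\phi)Q^T$. This involves only derivatives along $P$. For an admissible plane define a distribution on $P\cap\Omega$ by
\begin{equation}\label{NP}
N_P(\phi)=\int_P\ip{e,J\phi}\,da+N_P^S(\phi),\qquad
N_P^S(\phi)=-\int_{P\cap S}\frac{\ip{g\otimes n,J\phi}}{|k\times n|}\,dl .
\end{equation}
Fix a smooth $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $p\in P\cap\Omega$ let $\chi_r(x)=\chi(|x-p|/r)$. Define a scalar $\omega_r$ and a vector $b_r\perp k$ by
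\begin{equation}\label{inv}
\omega_r(p,k)=N_P(\chi_r),\qquad \ip{b_r(p,k),a}=N_P^S\big(\chi_r\ip{x-p,a}\big)\quad(a\perp k).
\end{equation}
These are explicit integrals of the data, and $b_r$ depends only on $g$. Circles in $P$ are oriented counterclockwise about $k$. The identities of this subsection are proved in Appendix \ref{appid}.

\begin{ids}\label{sect} (Plane sections)

\noindent(a) For $\phi\in C_c^\infty(\Omega)$, $\ \Inc E(\phi\,k\otimes k)=\int N_{P(k,s)}(\phi)\,ds$.

\noindent(b) The support of $N_P$ lies in $P\cap\Sigma$. Let a circle with centre $p$ and period $h$ avoid $\Sigma$ and bound a closed disc in $P\cap\Omega$. Let $\zeta$ be smooth and pass from $1$ to $0$, going outward, within a sufficiently thin annulus around the circle. Then, for affine $\psi$,
\[
N_P(\zeta\psi)=\ip{w,k}\psi(p)+\ip{k\times h(p),\nabla\psi}.
\]
\end{ids}

The next lemma adapts the usual description of a planar point defect \cite{PG2,VD}.

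\begin{lemma}\label{iso}
Let $P$ be admissible, and suppose $N_P$ vanishes in a punctured neighbourhood of $p\in P\cap\Omega$. Let $h$ be the period of a sufficiently small circle in $P\setminus\Sigma$ centred at $p$. Then, near $p$,
\[
N_P(\phi)=\ip{w,k}\phi(p)+\ip{k\times h(p),\nabla\phi(p)},
\]
and $\omega_r\to\ip{w,k}$, $b_r\to k\times h(p)$ as $r\to0$. If $N_P\neq0$, there is such a point $p\in\Sigma$ at which the two limits are not both zero.
\end{lemma}
\begin{proof}
Let $\phi$ be supported near $p$. Then $N_P(\phi)=N_P(\chi_r\phi)$ for small $r$. If $\phi(p)=0$ and $\nabla\phi(p)=0$, then $J(\chi_r\phi)$ stays bounded while its support shrinks to $p$, so \eqref{NP} gives $N_P(\phi)=0$. Thus $N_P(\phi)$ depends only on $\phi(p)$ and $\nabla\phi(p)$. Identity \ref{sect}(b) gives the coefficients, and with them the limit of $\omega_r$.

The bulk part of $N_P(\chi_r\ip{x-p,a})$ is bounded by
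\[
\frac cr\int_{P\cap B_r(p)}|e|\,da\le c'\|e\|_{L^2(P\cap B_r(p))}\to0,
\]
which gives the limit of $b_r$. Finally, the support of $N_P$ is countable and locally compact. If it is nonempty, it has an isolated point by Baire's theorem.
\end{proof}

The limits can be evaluated at ordinary junctions. Call $p\in\Sigma$ \emph{regular} if the following hold near $p$. The set $\Sigma$ is a $C^1$ arc with unit tangent $t$. The surface $S$ consists of finitely many sheets $S_j$, each $S_j\cup\Sigma$ being a $C^1$ surface with boundary $\Sigma$ on which $g$ is $C^1$. At each point of the arc, $e$ has a limit (or $C$ has a positive definite limit) from within each wedge between consecutive sheets.

Let $\tau_j$ be the unit conormal pointing into $S_j$. Orient $S_j$ by $n_j=t\times\tau_j$, and write $g_j$ for the corresponding $g$. The components of the set of regular points are the \emph{regular arcs}. In a small cylinder where $\Sigma$ is a graph over the axis, the fundamental group of the complement of $\Sigma$ is generated by a small circle oriented by $t$, the \emph{meridian}. All meridians of one arc are freely homotopic.

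\begin{ids}\label{reg} (Regular junctions) Let $p$ be regular.

\noindent(a) The period $h$ of the meridian satisfies
\[
h(p)=-\sum_jg_j(p),\qquad \ip{w,t}=\sum_j\big(\ip{\jp e\tau_j,n_j}-\ip{\partial_{\tau_j}g_j,n_j}\big)(p).
\]

\noindent(b) For finite strain, fix a unit vector $\xi\perp t(p)$ and continue a deformation $y$ along the strip of points $q+r\xi$, with $q\in\Sigma$ near $p$ and $r>0$ small. Then $Y(q)=\lim_{r\to0}y(q+r\xi)$ exists and is fixed by the holonomy of the meridian. This holonomy is a rotation through $\sum_j\alpha_j$, where $\alpha_j$ is the dihedral angle of the $j$-th wedge at $p$, measured in its own limiting metric.
\end{ids}

\section{Compatibility of Strain Fields on Networks}\label{comp}

We first treat linearized strain with arbitrary bonding, then specialize to perfect bonding and show that the hypotheses are optimal. Finite strain comes last. A condition involving $(p,k)$ is imposed only when the plane through $p$ normal to $k$ is admissible.

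\subsection{Linearized Strain}

Fix six unit vectors $k$ whose dyads $k\otimes k$ span $\Sym$, and call this set $\mathcal K$.

\begin{theorem}\label{main}
A linearized strain $E$ on a network is compatible if and only if
\begin{enumerate}[(i)]
\item the local conditions hold;
\item for $k\in\mathcal K$, $\ \liminf_{r\to0}|b_r(p,k)|=0$ at almost every $p\in\Sigma$;
\item for $k\in\mathcal K$ and every straight line $\ell$, $\ \liminf_{r\to0}|\omega_r(p,k)|=0$ at almost every $p\in\Sigma\cap\ell$;
\item the periods of the basic loops vanish.
\end{enumerate}
Conditions (i)--(iii) imply $\Inc E=0$ in $\Omega$. If $\Sigma$ has locally finite length, then in (iii) the six vectors may be replaced by the single direction of $\ell$. The displacement is piecewise smooth with jump $g$, and lies in $H^1_\loc(\Omega)$ if $g=0$.
\end{theorem}
\begin{proof}
If $E$ is compatible, then (i) holds by Lemma \ref{local} and every period is zero. By Lemma \ref{iso}, $N_P=0$ for every admissible plane, and $\omega_r,b_r\to0$ at each of its points in $\Omega$.

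Conversely, assume (i)--(iii) and fix $k\in\mathcal K$. For a period $h$ with $\ip{w,k}\ne0$, put
\[
\ell_h=\{x:k\times h(x)=0\}.
\]
The map $v\mapsto k\times(w\times v)=\ip{k,v}w-\ip{k,w}v$ has kernel $\R w$ and range $k^\perp$. So $\ell_h$ is a straight line parallel to $w$. There are countably many of these lines. Let $X$ consist of the points of $\Sigma$ where (ii) fails and the points of these lines where (iii) fails. Then $\Ha^1(X)=0$, so almost every plane $P=P(k,s)$ is admissible and misses $X$.

Suppose $N_P\neq0$ for such a plane, and take $p$ and $h$ from the last assertion of Lemma \ref{iso}. Since $p\notin X$, condition (ii) gives $k\times h(p)=0$. Therefore $\ip{w,k}\ne0$ and $p\in\ell_h$. But $\omega_r\to\ip{w,k}$, so (iii) fails at $p$, a contradiction. Hence $N_P=0$ for almost every $s$. Identity \ref{sect}(a), for all $k\in\mathcal K$, gives $\Inc E=0$ in $\Omega$.

Displacements now exist on all balls in $\Omega$ and can be continued along all paths in $\Omega$. Their periods define a homomorphism on $\pi_1(\Omega)$, which vanishes by (iv). This gives a displacement on $\Omega$, whose regularity was recorded in Section \ref{prel}.

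Finally, let $\Sigma$ have locally finite length, and assume (iii) only for the direction $t$ of each line. For almost every $p\in\Sigma\cap\ell_h$, the plane through $p$ normal to $t$ is admissible and meets $\Sigma$ in a locally finite set, and $\liminf|\omega_r(p,t)|=0$. Moreover, the density theorem for Hausdorff measure \cite[2.10.19]{Fed} gives, at almost every such $p$,
\[
\Ha^1\big((\Sigma\setminus\ell_h)\cap B_r(p)\big)=o(r).
\]
Let $X$ consist of the exceptions to these statements and to (ii). Repeat the argument with planes $P$ whose section is locally finite. At the resulting point $p\in\ell_h$, all small circles in $P$ centred at $p$ have period $h$. The density estimate gives arbitrarily small spheres about $p$ that meet $\Sigma$ at most in their two poles on $\ell_h$. On such a sphere with its poles removed, the great circles normal to $k$ and to $t$ are homotopic up to orientation. Lemma \ref{iso} gives $|\omega_r(p,t)|\to|\ip{w,t}|=|w|\neq0$, again a contradiction.
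\end{proof}

\begin{cor}\label{explicit}
If almost every point of $\Sigma$ is regular, then (ii) and (iii) may be replaced by
\begin{gather}
\sum_jg_j=0\quad\text{on all regular arcs},\label{J1}\\
\sum_j\ip{\jp e\tau_j,n_j}=\sum_j\ip{\partial_{\tau_j}g_j,n_j}\quad\text{at one point of each straight regular arc}.\label{J2}
\end{gather}
\end{cor}
\begin{proof}
Necessity follows from Identity \ref{reg}(a). Conversely, \eqref{J1} says that the period $h$ of the meridian vanishes along the arc. Either $h=0$, or the arc is straight and $w$ is parallel to $t$. In the second case \eqref{J2} gives $w=0$, and again $h=0$. Thus $E$ is compatible near each regular point, and (ii), (iii) hold there.
\end{proof}

For piecewise constant strain on a triangulation, the left side of \eqref{J2} is the edge term of \cite{Chr}.

\subsection{Perfectly Bonded Networks}

When $g=0$, condition (ii) is void. If $\Sigma$ is nowhere straight, so is (iii). We therefore have

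\begin{cor}\label{nojunction}
Let $\Omega$ be simply connected and $\Sigma$ nowhere straight. A piecewise smooth $e\in L^2_\loc(\Omega,\Sym)$ equals $\sym\nabla u$ for some $u\in H^1_\loc(\Omega)$ if and only if it satisfies the local conditions with $g=0$.
\end{cor}

To describe what straight parts contribute, call $\Sigma$ a \emph{finite graph} if it is the part in $\Omega$ of finitely many compact $C^1$ arcs in $\overline\Omega$, which meet each other and $\partial\Omega$ only at their ends. A \emph{self-stress} assigns to each edge a number $\sigma_i$, equal to zero unless the edge is straight, so that $\sum\sigma_it_i=0$ at each vertex in $\Omega$. The sum is over the incident edges, with unit tangents $t_i$ pointing away from the vertex.

\begin{proposition}\label{stress}
Let $R\in H^{-2}_\loc(\Omega,\Sym)$ be supported in $\Sigma$, with $\Div R=0$.
\begin{enumerate}[(a)]
\item $R$ vanishes on every open set in which $\Sigma$ is nowhere straight.
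\item Along a connected $C^1$ arc which is relatively open in $\Sigma$, $R=\sigma\,t\otimes t\,dl$. Here $\sigma$ is constant, and is zero unless the arc is straight.
\item If $\Sigma$ is a finite graph, then $R=\sum_i\sigma_i\,t_i\otimes t_i\,dl$ for a self-stress $(\sigma_i)$. Conversely, every self-stress gives such an $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
On a small ball write $R=\Inc e$ as in Lemma \ref{pot}. Then $e$ satisfies the local conditions for the network with $S=\emptyset$, and (a) follows from Theorem \ref{main}.

For (b), work in a small cylinder about a point of the arc, with $k$ close to the tangent there. Each plane normal to $k$ meets the arc at most once. Let $h$ be the period of the meridian. Since $b_r=0$, Lemma \ref{iso} gives $k\times h(p)=0$ for almost every $p$ on the arc, and hence for every $p$. Varying $k$, we find that $h$ vanishes on the arc. So $w=\sigma t$, with $\sigma=0$ unless the arc is straight in the cylinder. Then $N_P=\sigma\ip{t,k}\delta_p$ and $ds=\ip{t,k}dl$, so Identity \ref{sect}(a) gives $\ip{Rk,k}=\sigma\ip{t,k}^2dl$. This holds for an open set of $k$ and therefore determines $R$. Connectedness completes (b).

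For (c), note that finite measures belong to $H^{-2}$, whereas no nonzero combination of derivatives of a Dirac mass of positive order does. Near a vertex $v$, $R$ thus equals the edge terms plus $Z\delta_v$ for a constant matrix $Z$. Its divergence there is $(\sum\sigma_it_i)\delta_v+Z\nabla\delta_v$. This vanishes exactly when $Z=0$ and $\sum\sigma_it_i=0$.
\end{proof}

\begin{rem} (Number of missing conditions)
Let $\Omega$ be a bounded contractible Lipschitz domain and $\Sigma$ a finite graph. Consider the piecewise smooth $e\in L^2(\Omega)$ satisfying the local conditions with $g=0$, modulo the compatible ones. By Proposition \ref{stress}(c) and Lemma \ref{pot}, $\Inc$ maps this quotient isomorphically onto the space of self-stresses. So the conditions of \cite{PG} are sufficient exactly when the straight edges, viewed as a truss supported on $\partial\Omega$, carry no nonzero self-stress.
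\end{rem}

\begin{rem} (Polycrystals)
Suppose that this graph is connected, that four edges meet at each interior vertex, and that any three of their tangents are independent. If one $\sigma_i$ vanishes at a vertex, all four do. A single curved edge therefore makes every junction condition redundant.
\end{rem}

\begin{rem} (Rough strains)
Proposition \ref{stress}(a) applies to $R=\Inc e$ without any smoothness of $e$. Thus a closed, nowhere straight set of $\sigma$-finite length is removable for all $L^2_\loc$ solutions of Saint-Venant's equations.
\end{rem}

\subsection{Optimality of the Hypotheses}

\begin{theorem}\label{sharp}
Let $\Omega=\R^3$ and $g=0$.
\begin{enumerate}[(a)]
\item Let $\Sigma$ be a circle and $S=\emptyset$. There is an incompatible strain which is smooth off $\Sigma$, satisfies the local conditions, and lies in $L^q_\loc$ for every $q<2$.
\item Let $f$ be a continuous increasing gauge with $f(r)/r\to0$ as $r\to0$. There is a compact, nowhere straight set $\Sigma\subset\{x_3=0\}$ with $\Ha^f(\Sigma)=0$, and a bounded incompatible strain which is piecewise smooth and satisfies the local conditions for $S=\{x_3=0\}\setminus\Sigma$.
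\end{enumerate}
\end{theorem}
\begin{proof}
(a) This is the classical dislocation loop. Let $\beta$ be the Biot--Savart field of the circle and $e=\sym(a\otimes\beta)$, with $a\ne0$ constant. Then $|e|\le c/\dist(\cdot,\Sigma)$. A local potential of $\beta$, multiplied by $a$, is a local displacement. The period of the meridian is a nonzero translation.

(b) Lemma \ref{crease} provides $\Sigma\subset\R^2$ and a Lipschitz function $\varphi$ which is locally affine off $\Sigma$ but is not affine. Let $\eta$ be an even, compactly supported mollifier on $\R^2$, and let $\nu=(0,0,1)$. For $x_3>0$ put
\[
F(x',x_3)=\int\varphi(x'-x_3z)\eta(z)\,dz,\qquad e=\sym(\nu\otimes\nabla F),
\]
and put $e=0$ for $x_3<0$. The function $F$ is smooth and Lipschitz, so $e$ is bounded.

Near a point of $S$ we have $F=\varphi=a+\ip{c,x'}$, with $c\perp\nu$. The field equal to $(a+\ip{c,x'})\nu$ above the plane and to $(a+\ip{c,x'})\nu-x_3c$ below it is a continuous local displacement. So the local conditions hold. A global displacement would lie in $H^1_\loc$, be rigid below the plane, and differ from $F\nu$ by a rigid motion above it. Equality of traces would make $\varphi$ affine.
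\end{proof}

\subsection{Finite Strain}

For finite strain, straightness refers to the deformed configuration. Call $A\subset\Sigma$ \emph{$C$-straight} if there are a connected open set $V\subset\Omega\setminus\Sigma$, a deformation $y$ on $V$, a unit vector $\xi$ and a line $\ell$ such that, for each $p\in A$,
\begin{equation}\label{Cstr}
p+r\xi\in V\ \text{ for all small }r>0,\qquad \liminf_{r\to0}\dist\big(y(p+r\xi),\ell\big)=0 .
\end{equation}
For $C=I$ such a set lies in a straight line. Let $\vartheta_r(p,k)\in[0,\pi]$ be the rotation angle of the holonomy of the circle with centre $p$, radius $r$ and normal $k$. In an admissible plane it is defined for all but countably many small $r$.

\begin{theorem}\label{finite}
A finite strain $C$ on a network is compatible if and only if
\begin{enumerate}[(i)]
\item the local conditions hold;
\item for all $k$ in a dense set of unit vectors and every $C$-straight set $A$, $\ \liminf_{r\to0}\vartheta_r(p,k)=0$ at almost every $p\in A$;
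\item the basic loops have trivial holonomy.
\end{enumerate}
In particular, no junction condition is needed if all $C$-straight sets have zero length.
\end{theorem}
\begin{proof}
If $C$ is compatible, (i) holds and all holonomies are trivial. We prove the converse in four steps. In the first three, $k$ is a fixed vector from (ii).

\emph{Step 1: a countable family of straight sets.} Consider the pairs $(s,\xi)$, with $\xi\perp k$ a unit vector, such that two distinct points of $P(k,s)\cap\Sigma$ differ by a multiple of $\xi$. These pairs form a $\sigma$-compact set whose section is countable for almost every $s$. By Fubini's theorem we can fix $\xi$ so that, for almost every $s$, there are no two such points.

For each ball $B\subset\Omega\setminus\Sigma$ with rational centre and radius, let $V_B$ be the union of the open segments parallel to $\xi$ that meet $B$ and lie in $\Omega\setminus\Sigma$. This set is open, and it deformation retracts along $\xi$ onto an equatorial disc of $B$. It therefore carries a deformation $y_B$.

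Among the countably many holonomies of $y_B$ along loops based in $V_B$, consider the nontrivial rotations $T$. For each, the points of $\Sigma$ satisfying \eqref{Cstr} with $V_B$, $y_B$, $\xi$ and the axis of $T$ form a $C$-straight set $A_{B,T}$. Let $X$ be the set of points in these countably many sets at which (ii) fails. Then $\Ha^1(X)=0$. So almost every plane $P=P(k,s)$ is admissible, misses $X$, and contains no two points of $\Sigma$ aligned with $\xi$. Fix such a plane.

\emph{Step 2: filling in trivial punctures.} Call an open disc $D\subset P\cap\Omega$ trivial if all loops in $D\setminus\Sigma$ have trivial holonomy. Let $Z$ be the set of points of $P\cap\Omega$ lying in no trivial disc. It is a relatively closed subset of the countable set $P\cap\Sigma$.

Removing a countable set does not disconnect a planar domain. So continuation gives a single valued family $y_D$ of germs of deformations over $D\setminus\Sigma$ for each trivial disc $D$. On an overlap, $y_D=T_{DD'}\circ y_{D'}$ for one rigid motion $T_{DD'}$. These motions satisfy the cocycle identity, because each nonempty triple overlap contains a point outside $\Sigma$. The covering space of germs over $(P\cap\Omega)\setminus\Sigma$ thus extends to $(P\cap\Omega)\setminus Z$. Consequently, continuation along a path depends only on its homotopy class in $(P\cap\Omega)\setminus Z$.

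\emph{Step 3: $Z$ is empty.} Otherwise $Z$ has an isolated point $p$. For some $r_0>0$ and some $B$, the segment $\{p+r\xi:0<r<r_0\}$ lies in $V_B$. Let $\gamma_r$ be the circle in $P$ with centre $p$, based at $p+r\xi$. By Step 2, the holonomy $T$ of $y_B$ along $\gamma_r$ is the same for all small circles avoiding $\Sigma$. It is not the identity, since $\gamma_r$ generates the fundamental group of a punctured disc and $p\in Z$.

Put $L(r)=\int_{\gamma_r}\sqrt{\tr C}\,dl$. For almost every $r$, the circle meets $S$ in a set of zero length, and
\[
|Ty_B(p+r\xi)-y_B(p+r\xi)|\le L(r).
\]
For small $r_0$, the Cauchy--Schwarz inequality gives
\[
\int_0^{r_0}L(r)^2\,\frac{dr}r\le2\pi\int_{P\cap B_{r_0}(p)}\tr C\,da<\infty .
\]
Hence $T$ moves $y_B(p+r_i\xi)$ by distances tending to zero, for some sequence $r_i\to0$. Every proper rigid motion is a screw motion, so $T$ must be a rotation, through an angle $\vartheta\in(0,\pi]$ about a line $\ell$. As $|Tz-z|=2\sin(\vartheta/2)\dist(z,\ell)$, we get $p\in A_{B,T}$. But $\vartheta_r(p,k)=\vartheta>0$ for all small $r$ for which it is defined. So $p\in X$, a contradiction.

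\emph{Step 4: conclusion.} Let $U$ be a ball with closure in $\Omega$. Steps 2 and 3 give a dense set of planes $P$ for which all loops in $(P\cap U)\setminus\Sigma$ have trivial holonomy. A triangular loop in $U\setminus\Sigma$ can be moved slightly into one of these planes, so its holonomy is trivial. By (G2), the vertices of a polygon in $U\setminus\Sigma$ can be joined to a common point of $U$ by segments avoiding $\Sigma$. The polygon is then homotopic to a product of triangular loops. Hence there is a deformation $y$ on $U\setminus\Sigma$.

This map is locally Lipschitz, $|\nabla y|^2=\tr C$ is integrable on $U$, and almost every line parallel to a coordinate axis misses $\Sigma$. So the truncations of its components lie in $H^1(U)$, with gradients bounded in $L^2$. Poincar\'e's inequality gives $y\in H^1(U)$. By (G2) and Lemma \ref{local}, deformations on overlapping balls differ by a rigid motion. Their holonomy on $\pi_1(\Omega)$ is trivial by (iii), so they combine to a deformation on $\Omega$.
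\end{proof}

\begin{rem} (Dihedral angles)
Suppose almost every point of $\Sigma$ is regular. By Identity \ref{reg}(b), the holonomy of a meridian is trivial exactly when $\sum_j\alpha_j\in2\pi\mathbb Z$. So (ii) may be replaced by this condition at one point of each regular arc. The condition follows from (i) unless $Y$ maps the arc locally into a straight line.
\end{rem}

\section{Defects and Metric Anomalies on Networks}\label{incomp}

\subsection{Sources and Conservation Laws}

Let the distributions $A$, $\Theta$ and $E^Q=(E^Q)^T$ on $\Omega$ represent dislocations, disclinations and metric anomalies. Put
\[
G=A-\tfrac12(\tr A)I+\Curl E^Q,\qquad M=\Curl G+\Theta .
\]
The strain is required to satisfy $\Inc e=M$. For bulk, surface and dipole densities, the incompatibility relations of \cite[Section 4.2]{PG} equate the corresponding densities on the two sides. On a network they therefore express exactly that
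\begin{equation}\label{off}
\Inc e=M\quad\text{in }\Omega\setminus\Sigma .
\end{equation}
Direct calculation gives $\Div M^T=\Div\Theta^T$ and $\epsilon_{mij}M_{ij}=(\Div A^T)_m+\epsilon_{mij}\Theta_{ij}$. The conservation laws of \cite{PG} thus say that $M$ is symmetric and divergence free. Consequently a strain $e\in L^2_\loc$ can satisfy $\Inc e=M$ in all of $\Omega$ only if
\begin{equation}\label{adm}
\text{the conservation laws hold in }\Omega\quad\text{and}\quad M\in H^{-2}_\loc(\Omega).
\end{equation}

\subsection{Strain Incompatibility}

In this subsection a regular point is also required to have a neighbourhood in which the sources have the following form. The field $G$ has a bounded bulk density and surface densities $G_j$ which are continuous on $S_j\cup\Sigma$. The field $\Theta$ has bounded bulk, surface and dipole densities, the last acting on the normal derivative of the test function, and a continuous line density $\theta_L$ on $\Sigma$.

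\begin{theorem}\label{defects}
Let $e\in L^2_\loc(\Omega,\Sym)$ be piecewise smooth on a network.
\begin{enumerate}[(a)]
\item If $\Sigma$ is nowhere straight, then $\Inc e=M$ in $\Omega$ if and only if \eqref{off} and \eqref{adm} hold.
\item If almost every point of $\Sigma$ is regular, then $\Inc e=M$ in $\Omega$ if and only if \eqref{off} and \eqref{adm} hold and, at one point of each straight regular arc,
\begin{equation}\label{J3}
\sum_j\ip{\jp e\tau_j,n_j}=\ip{\theta_Lt,t}+\sum_j\ip{G_jn_j,t}.
\end{equation}
In that case \eqref{J3} holds at every regular point.
\end{enumerate}
\end{theorem}
\begin{proof}
We have seen that \eqref{off} and \eqref{adm} are necessary. Assume them. Then Proposition \ref{stress} applies to $R=\Inc e-M$, which proves (a).

For (b), the same proposition gives $R=\sigma\,t\otimes t\,dl$ along each regular arc, with $\sigma$ constant and zero unless the arc is straight. To compute $\sigma$ at $p$, take cylindrical coordinates $\rho,z$ about the tangent line, with origin $p$. Test $R$ with $\phi_r\,t(p)\otimes t(p)$, where
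\[
\phi_r=r^{-1}\chi(\rho/r)\zeta(z/r),\qquad \zeta\in C_c^\infty(\R),\quad\textstyle\int\zeta=1 .
\]
As $r\to0$ the result tends to $\sigma$. We now evaluate its terms separately.

The term $\Inc e$ gives $\int\ip{e,J\phi_r}dv$ with $k=t$, which tends to the left side of \eqref{J3} by \eqref{wedge}. The term $\Curl G$ gives $-G(t\otimes(t\times\nabla\phi_r))$. Its bulk part is $O(r)$. On the tangent half plane of $S_j$ we have $t\times\nabla\phi_r=(\partial_\rho\phi_r)n_j$ and $\iint\partial_\rho\phi_r\,d\rho\,dz=-1$, so this sheet contributes $\ip{G_jn_j,t}$ in the limit. The bulk and surface parts of $\Theta$ give $O(r)$. Its dipole part gives $o(1)$, because $\partial_n\phi_r=o(r^{-2})$ on the sheets. Its line part tends to $\ip{\theta_Lt,t}$.

Thus $\sigma$ is the difference of the two sides of \eqref{J3}, and that relation is necessary at every regular point. If it holds at one point of each straight regular arc, $R$ is supported in the closed $\Ha^1$-null set of nonregular points. Then $R=0$ by Proposition \ref{stress}(a).
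\end{proof}

\begin{rem} (Prescribed line disclinations)
On a curved junction, \eqref{J3} follows from the bulk and interfacial relations and \eqref{adm}. On straight junctions it can carry independent information. Indeed, adding a self-stress of a finite graph $\Sigma$ to $\Theta$ preserves \eqref{off} and \eqref{adm} but changes $M$.
\end{rem}

\section{Conclusion}\label{conc}

For strains of finite energy, passing from a smooth interface to a network adds a closure condition on the displacement jumps and an angle condition on the straight parts of the junction set. This holds for every closed junction set of $\sigma$-finite length, and in the linearized theory neither the exponent nor the Hausdorff gauge can be improved. For finite strain we have treated perfect bonding without distributed defects, and have not proved a counterpart of Theorem \ref{sharp}(b). Nonlinear incompatibility relations with concentrated sources are also left open.

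\appendix
\section{Proof of the Identities in Section \ref{ui}}\label{appid}

We use polar coordinates $(\rho,\theta)$ in $P$ about $p$, with unit vectors $\hat\rho$ and $\hat\theta=Q\hat\rho$.

\subsection{Proof of Identities \ref{sect}}

(a) From $(\Inc E)_{ij}=\epsilon_{ila}\epsilon_{jmb}\partial_{lm}E_{ab}$ we get $\Inc E(\phi\,k\otimes k)=E(J\phi)$. Apply Fubini's theorem to the bulk term and the coarea formula to the surface term. Points of $S$ with $k\times n=0$ contribute nothing, since $(J\phi)n=0$ there.

(b) Near a point of $P\setminus\Sigma$, let $u$ be a local displacement. The unit normal of $P\cap S$ within $P$ is the projection of $n$ divided by $|k\times n|$. So \eqref{NP} pairs $J\phi$ with the distributional gradient, in $P$, of the tangential part of $u$. This is zero because $J\phi$ is divergence free.

Now let $\phi=\zeta\psi$, so that $J\phi$ is supported in an annulus avoiding $\Sigma$. There $u-\theta h/2\pi$ is single valued and contributes nothing. Since $\sym\nabla h=0$ and $Q^T\nabla\theta=\hat\rho/\rho$,
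\[
N_P(\phi)=\frac1{2\pi}\int_P\ip{h\otimes\nabla\theta,J\phi}\,da
=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\infty\ip{Q^Th,\partial_\rho\nabla\phi}\,d\rho\,d\theta .
\]
We have $Q^Th=-k\times h(p)+\rho\ip{w,k}\hat\rho$. The identity follows from $\int_0^\infty\partial_\rho\nabla\phi\,d\rho=-\nabla\psi$ and $\int_0^\infty\rho\,\partial_\rho^2\phi\,d\rho=\psi(p)$.

\subsection{Proof of Identities \ref{reg}}

(a) For $k$ near $t$, the plane through $p$ is admissible in a neighbourhood of $p$, so Lemma \ref{iso} applies. The plane cuts $S_j$ in a $C^1$ curve issuing from $p$, with unit tangent $Q^Tn/|k\times n|$. If $l$ is arc length on these curves,
\[
N_P^S(\phi)=-\sum_j\int\ip{Q^Tg_j,\partial_l\nabla\phi}\,dl .
\]
For $\phi=\chi_r\ip{x-p,a}$, the second derivatives are $O(1/r)$ on a length $O(r)$. We may therefore freeze $g_j$ at $p$, which gives $b_r\to-k\times\sum g_j(p)$. Comparing with Lemma \ref{iso} and varying $k$ yields $h(p)=-\sum g_j(p)$.

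Take now $k=t$ and $\phi=\chi_r$. Integration by parts gives
\[
N_P^S(\chi_r)=\sum_j\int\ip{Q^T\partial_lg_j,\nabla\chi_r}\,dl\to-\sum_j\ip{\partial_{\tau_j}g_j,n_j}.
\]
The rescaled strains $e(p+r\,\cdot)$ converge boundedly, almost everywhere, to a field $e_0(\theta)$ which is constant on each wedge. Also $J\chi_1=\chi''\hat\theta\otimes\hat\theta+\rho^{-1}\chi'\hat\rho\otimes\hat\rho$. So the bulk term tends to
\begin{equation}\label{wedge}
\int_P\ip{e_0,J\chi_1}\,da=\int_0^{2\pi}\big(\ip{e_0\hat\theta,\hat\theta}-\ip{e_0\hat\rho,\hat\rho}\big)\,d\theta=\sum_j\ip{\jp e\tau_j,n_j}.
\end{equation}
The last equality holds because, in each wedge, the integrand is $\partial_\theta\ip{e_0\hat\rho,\hat\theta}$. Limits in wedges of zero angle cancel from the sum.

(b) Near $p$ the field $C$ is bounded, so $y$ is uniformly Lipschitz along paths. Hence $Y$ exists and $|Ty-y|(q+r\xi)\le cr$, where $T$ is the holonomy of the meridian. Thus $TY(q)=Y(q)$, and $Tz=Y(p)+O(z-Y(p))$ for some $O\in SO(3)$.

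The maps $y_r(x)=(y(p+rx)-Y(p))/r$ are defined, for small $r$, on any compact subset of the universal cover of $\R^3\setminus\R t$. They are uniformly bounded and Lipschitz there, and one turn about the axis multiplies them by $O$. A subsequence converges locally uniformly to a map $y_0$ with the same property.

In a wedge with limiting metric $C_j$, we have $\dist(\nabla y_r\,C_j^{-1/2},SO(3))\to0$. Reshetnyak's theorem \cite{Res} states that, on a connected domain, a weak $H^1$ limit of maps whose gradients approach $SO(3)$ in $L^2$ is a proper rigid motion. After a linear change of variables, it shows that $\nabla y_0$ is constant on each lifted wedge and lies in $SO(3)C_j^{1/2}$.

By continuity of $y_0$, the vector $v=(\nabla y_0)t$ is the same in all wedges, and $(\nabla y_0)\hat\rho$ is continuous in $\theta$. Across the $j$-th wedge, the projection of $(\nabla y_0)\hat\rho$ on $v^\perp$ turns positively through $\alpha_j$. Hence $Ov=v$, and $O$ rotates $v^\perp$ through $\sum_j\alpha_j$.

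\section{A Lemma for Theorem \ref{sharp}}

The construction repeatedly splits the creases of a piecewise affine function. Related nonremovable sets, for convex functions, are studied in \cite{PR}.

\begin{lemma}\label{crease}
For $f$ as in Theorem \ref{sharp}, there are a compact, nowhere straight set $\Sigma\subset\R^2$ with $\Ha^f(\Sigma)=0$ and a nonzero, compactly supported Lipschitz function $\varphi$ which is locally affine off $\Sigma$.
\end{lemma}
\begin{proof}
We construct Lipschitz functions $\varphi_m$ which are locally affine off a finite union $\Lambda_m$ of segments meeting only at their ends. The jumps of $\nabla\varphi_m$ will have norm at most $c(2/3)^m$. Let $\varphi_0$ be a pyramid over a square, extended by zero.

Given $\varphi_m$, write a segment of $\Lambda_m$ as $[0,L]\times\{0\}$ in adapted coordinates $(x,y)$. Choose $\epsilon\in(0,1/2]$ so small that the rhombi $\{|y|\le\epsilon\min(x,L-x)\}$ of different segments meet only at common ends. In such a rhombus, $\varphi_m$ is an affine function plus $\sigma|y|/2$, where $|\sigma|\le c(2/3)^m$. Obtain $\varphi_{m+1}$ by replacing $|y|$ there with
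\[
\max\{|y|,\ \epsilon\dist(x,(L/N)\mathbb Z)\},
\]
for a large integer $N$. The function changes only in a chain of $N$ small rhombi. Their sides and short diagonals, for all the segments, form $\Lambda_{m+1}$. The new jumps have norms $|\sigma|\sqrt{1+\epsilon^2}/2$ and $\epsilon|\sigma|$, both at most $2|\sigma|/3$. Moreover $|\nabla\varphi_{m+1}-\nabla\varphi_m|\le c(2/3)^m$.

Let $\lambda(K)=\sup_\ell\Ha^1(K\cap\ell)$, and let $K_m$ be the closed $\delta_m$-neighbourhood of $\Lambda_m$. As $\delta_m\to0$, we have $\limsup\lambda(K_m)\le\lambda(\Lambda_m)$. This follows by passing to a convergent subsequence of lines and applying Fatou's lemma to the complements in a bounded interval. Also, $K_m$ is covered by $O(1/\delta_m)$ discs of diameter $4\delta_m$. Once $\Lambda_m$ is fixed, we can therefore choose $\delta_m$, at most $\delta_{m-1}/2$ when $m\ge1$, so that
\[
\lambda(K_m)\le\lambda(\Lambda_m)+2^{-m}
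\]
and the sum of $f(4\delta_m)$ over these discs is at most $2^{-m}$. We also take $\delta_0$ so small that $\varphi_0$ is nonzero somewhere outside $K_0$.

Next choose $N$ so large that the small rhombi lie within $\delta_m/2$ of $\Lambda_m$ and $\lambda(\Lambda_{m+1})\le2^{-m}$. The latter is possible because the new segments have length $O(1/N)$, and a line contains at most two segments of each chain.

The sets $K_m$ decrease, and $\Sigma=\bigcap K_m$ satisfies $\lambda(\Sigma)=0$ and $\Ha^f(\Sigma)=0$. The functions $\varphi_m$ have supports in a fixed compact set and converge to a Lipschitz function $\varphi$. Outside $K_m$ we have $\varphi=\varphi_m$. Hence $\varphi$ is locally affine off $\Sigma$ and is not identically zero.
\end{proof}

\end{document}
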